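# A short proof of Richardson's law for random eddies with sweeping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fefferman and Mayboroda proved Richardson's pair-dispersion law for a random multiscale velocity field in which small eddies are carried by larger ones. We give a short, self-contained proof. Their second-order corrector, with the second material derivatives and triple sums it requires, is replaced by one comparison with a pair of particles that ignores the current eddies of a given scale. The argument also yields the upper bound with the sharp dependence on the Kubo number. A supplementary section derives their anomalous dissipation theorems from the same estimate.

## 1. Introduction

### The model

We use the model of [FM], lifted periodically from $\mathbb T^d$ to $\mathbb R^d$; see [JMDSE] for its physical background. Fix $d\ge2$, $0<\alpha<1$ and $\beta=1-\alpha$. Let $\psi\in C_c^4(\mathbb R^d)$ be radial, nonzero and supported in $\{|x|\le R_\psi\}$. For $\nu=(\nu_1,\nu_2)$ with $1\le\nu_1<\nu_2\le d$, put
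$$K^\nu=e_{\nu_2}e_{\nu_1}^{\mathsf T}-e_{\nu_1}e_{\nu_2}^{\mathsf T},\qquad W^\nu=K^\nu\nabla\psi .$$
The fields $W^\nu$ are divergence-free. Define
$$D(z)=\sum_\nu\int_{\mathbb R^d}[W^\nu(y)-W^\nu(y-z)]^{\otimes2}\,dy,\qquad D_L(r)=D_{11}(re_1).$$
As in [FM], we assume throughout that
$$D_L\text{ is nondecreasing on }(0,\infty).\tag{ND}$$

Let $\kappa>0$ be the Kubo number, and set
$$\ell_j=2^{-j},\qquad \lambda_j=\ell_j^{-\beta},\qquad \tau_j=\kappa2^{-\lceil\beta j\rceil},\qquad j_0=\min\{j\ge0:R_\psi\ell_j\le\tfrac14\}.$$
Thus $\kappa/2<\tau_j\lambda_j\le\kappa$.

For $j\ge j_0$, the intervals $[n\tau_j,(n+1)\tau_j)$, $n\ge0$, are the *$j$-windows*. Each carries its own *data*: a shift $\xi$, uniform on $[0,\ell_j)^d$, and coefficients $\eta_i^\nu$, $i\in\mathbb Z^d/2^j\mathbb Z^d$. The coefficients have mean $0$ and variance $\sigma^2>0$, and $|\eta_i^\nu|\le M$. All shifts and coefficients are independent.

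Write $u_{<j}=\sum_{j_0\le m<j}u_m$. On the $j$-window starting at $n\tau_j$, define inductively
$$u_j(x,s)=\ell_j^\alpha\sum_{i\in\mathbb Z^d}\sum_\nu\eta_i^\nu W^\nu\Big(\frac{x-P_i(s)}{\ell_j}\Big),\qquad \dot P_i=u_{<j}(P_i,s),\quad P_i(n\tau_j)=\ell_ji+\xi.\tag{1}$$
The velocity is $u=u^{(J)}=\sum_{j=j_0}^Ju_j$.

Let $x_s,\tilde x_s$ be trajectories of $u$ with deterministic starting points. Put $z_s=x_s-\tilde x_s$, $R_s=|z_s|$ and $r_0=R_0$. When $R_s\le1/4$, it equals the distance on the torus.

The positive constants $c,C$, and those implied by $\lesssim$, depend only on $d,\alpha,\psi,R_\psi,M,\sigma$.

### The result

**Theorem A.** There are constants $\kappa_0,c,C,C_H>0$, depending only on these parameters, with the following property. Let $0<\kappa\le\kappa_0$, $J\ge j_0$ and $\ell_J\le r_0\le1/8$. Let $t\in[0,1]$ satisfy $r_0^\beta+C_Ht\le4^{-\beta}$. Then
$$\mathbb ER_t^\beta\ge(1-C\kappa^2)\,r_0^\beta+c\kappa t,\tag{2}$$
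$$c\,(r_0^\beta+\kappa t)^{2/\beta}\le\mathbb ER_t^2\le C\,(r_0^\beta+\kappa t)^{2/\beta}.\tag{3}$$
As in [FM], $C_H$ is the constant in the deterministic bound $|\frac d{ds}R_s^\beta|\le C_H$.

For $\alpha=1/3$ and admissible times $t\ge r_0^{2/3}/\kappa$, this is Richardson's law $\mathbb ER_t^2\asymp\kappa^3t^3$.

### Previous work and what is new

Richardson-type laws were known for Kraichnan's white-in-time model [Kr] and for a deterministic flow of Hess-Childs and Rowan [HR]. For the present model the law is the main theorem of Fefferman and Mayboroda [FM, Theorem 1.1]. Under the hypotheses above, it states that
$$(1+\delta_\kappa)\mathbb ER_t^\beta\ge r_0^\beta-\delta_\kappa\ell_J^\beta+c\kappa t,\qquad\delta_\kappa=C\kappa(1+|\log\kappa|)\le\tfrac14,$$
and that (3) holds with the larger upper bound $C(r_0^\beta+t)^{2/\beta}$.

Theorem A contains that theorem, because $(1+\delta_\kappa)(1-C\kappa^2)\ge1$ for small $\kappa$. It also reduces the loss $\kappa|\log\kappa|$ to $\kappa^2$, and makes the two bounds on $\mathbb ER_t^2$ match.

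To my knowledge, [FM] contains the only previous proof. De Lellis [DL] adapted its method to prove a different result, on scalar regularity. He uses the same operators on the eddy centres and integrates twice from renewal times.

The main contribution here is a simpler proof.

| In [FM] | Here |
|---|---|
| A second-order corrected observable and its jump identities | One integration by parts and one comparison of trajectories |
| Operators on the space of all eddy centres, and second material derivatives in four cases | The first material derivative only |
| A five-term third-order expansion, summed over three scale indices | A two-term expression and two geometric series |
| A smoothed logarithmic continuation, with separate gain estimates above and below $\ell_J$ | The explicit function $r^\beta/\beta+\ell_J^\beta\log r$ and one gain estimate |

The new step is Step 3 of Proposition 4. After one integration by parts, each error term has mean zero at any pair of points that is independent of the data of one particular window. We deform the true pair into such a pair *while keeping the time in the velocity field frozen*. This needs only spatial derivatives.

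Comparison with a decoupled trajectory is classical in diffusion approximation (see [KP]), and the deformation is the one behind the Alekseev–Gröbner formula (see [HHJM]). From [FM] we keep the elementary facts of Section 2, the monotone cutoff of coarse scales, the use of a logarithm below $\ell_J$, and the sign mechanism. Our integration by parts corresponds to their first-order corrector. The packing argument in Lemma 1 is due to De Lellis. Everything we need from these sources is proved below.

## 2. Elementary facts

From now on $\kappa$ is sufficiently small, and scale indices run from $j_0$ to $J$. The norm $\|\cdot\|$ is the supremum norm in space. For two points $x,\tilde x$ write
$$z=x-\tilde x,\qquad r=|z|,\qquad\delta F=F(x)-F(\tilde x),\qquad T=T(r)=r^\beta+\ell_J^\beta .$$
The quantity $T$ is the turnover time at separation $r$.

Inside a $b$-window, split the material derivative as $(\partial_s+u\cdot\nabla)u_b=\sum_{m\ge b}F_{bm}$, where
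$$F_{bb}=(\partial_s+u_{\le b}\cdot\nabla)u_b,\qquad F_{bm}=(u_m\cdot\nabla)u_b\quad(m>b).$$

**Lemma 1.** For every realization,
$$\|\nabla^qu_m\|\lesssim\lambda_m\ell_m^{1-q}\quad(0\le q\le3),\qquad\|\nabla^qu_{\le m}\|\lesssim\lambda_m\ell_m^{1-q}\quad(q=1,2),\tag{4}$$
$$\|\nabla^qF_{bm}\|\lesssim\lambda_b\lambda_m\ell_m^{1-q}\quad(0\le q\le2,\ b\le m).\tag{5}$$
The flow map $\varphi$ of $u_{<m}$ between two times of one $m$-window, in either order, satisfies
$$\|\nabla\varphi\|\le2,\qquad\|\nabla^2\varphi\|\lesssim1/\ell_m.\tag{6}$$

*Proof.* If the centres of scale $m$ are $\ell_m/2$-separated, then only boundedly many terms of (1) are nonzero at any point. This gives the first bound in (4), with a constant $C_0(d,\psi,R_\psi,M)$.

Suppose that bound holds for all scales below $m$. A geometric sum gives $\|\nabla u_{<m}\|\le C_0\lambda_m/(2^\beta-1)$. By Gronwall's inequality, $\|\nabla\varphi\|\le\exp(C_0\kappa/(2^\beta-1))\le2$. So the centres of scale $m$ stay $\ell_m/2$-separated, which closes the induction.

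The second bound in (4) is a geometric sum. Differentiating the flow equation twice gives $\|\nabla^2\varphi\|\lesssim\tau_m\|\nabla^2u_{<m}\|\lesssim1/\ell_m$.

For $m\ge b$, the field $(u_m\cdot\nabla)u_b$ obeys the bound (5) by (4) and the Leibniz rule. The remaining part of $F_{bb}$ is
$$(\partial_s+u_{<b}\cdot\nabla)u_b=\lambda_b\sum_{i,\nu}\eta_i^\nu\,(\nabla W^\nu)\Big(\frac{x-P_i}{\ell_b}\Big)\big[u_{<b}(x)-u_{<b}(P_i)\big].\tag{7}$$
On the support of the $i$th term, the $q$th derivative of the bracket is $O(\lambda_b\ell_b^{1-q})$ for $q=0,1,2$. The Leibniz rule again gives (5). ∎

Summing over the scales above and below $r$, we get
$$\sum_m|\delta u_m|\lesssim\sum_m\lambda_m\min(r,\ell_m)\lesssim\min(r^\alpha,\lambda_Jr)\lesssim r/T.\tag{8}$$
In particular, trajectories are unique, $R_s\ge r_0e^{-C\lambda_Js}$, and $|\frac d{ds}R_s^\beta|\le C_H$.

For an $m$-window $I$, let $\mathbb E_I$ denote the average over its data, with all other data fixed. By construction:

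> **(Ind)** The data of $I$ affect neither $u_{<m}$ nor the positions of the particles at the start of $I$.

**Lemma 2.** At fixed points $x,\tilde x$ and a fixed time in the $m$-window $I$,
$$\mathbb E_Iu_m=0,\qquad\mathbb E_IF_{bm}=0\quad(b\le m),\qquad\mathbb E_I[\delta u_m\otimes\delta u_m]=D_m(z).$$
Here $D_m$ is deterministic and independent of time, and $D_m(z)=\sigma^2\ell_m^{2\alpha}D(z/\ell_m)$ for $r\le1/4$.

*Proof.* Given $\xi$, the fields $u_m$, $F_{bm}$ for $b<m$, and (7) for $b=m$ are linear in the centred coefficients of $I$. So they have mean zero.

Averaging over $\xi$ turns a sum over the initial centres into $\ell_m^{-d}$ times an integral. This remains true for the transported centres, because the flow of $u_{<m}$ preserves volume. Hence
$$\mathbb E_I[u_m(x)\otimes u_m(\tilde x)]=\sigma^2\ell_m^{2\alpha}\sum_\nu\sum_{n\in\mathbb Z^d}\int_{\mathbb R^d} W^\nu(y)\otimes W^\nu\Big(y-\frac{z+n}{\ell_m}\Big)dy .$$
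This depends only on $z$, and for $r\le1/4$ only $n=0$ contributes. The formula for $D_m$ follows. Also $\mathbb E_I[(u_m\cdot\nabla)u_m]=\operatorname{div}\mathbb E_I[u_m\otimes u_m]=0$, so $\mathbb E_IF_{mm}=0$. ∎

**Lemma 3.** We have $\operatorname{div}D=0$ and $D(z)z=D_L(r)z$. The function $D_L$ is even and $C^2$, with $D_L(0)=0$, $D_L''(0)>0$, and $D_L(r)>0$ for $r>0$.

*Proof.* Expanding the square gives
$$D(z)=\text{const}-\sum_\nu\int W^\nu(y)\otimes[W^\nu(y-z)+W^\nu(y+z)]\,dy,$$
which is divergence-free.

For $v\in\mathbb R^d$ we have $\sum_\nu(K^\nu v)^{\otimes2}=|v|^2\mathrm{Id}-v\otimes v$. Since $\psi$ is radial, this gives $D(Oz)=OD(z)O^{\mathsf T}$ for every orthogonal $O$. Thus $D(z)z$ is fixed by every reflection that fixes $z$. It is therefore parallel to $z$, and rotating $z$ to $re_1$ identifies the factor as $D_L(r)$.

Finally,
$$D_L(r)=\sum_\nu\|W_1^\nu-W_1^\nu(\cdot-re_1)\|_{L^2}^2,\qquad D_L''(0)=2\sum_\nu\|\partial_1W_1^\nu\|_{L^2}^2 .$$
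Both are positive: $W_1^{(1,2)}=-\partial_2\psi$ is nonzero and compactly supported, so it is neither periodic nor constant in $x_1$. ∎

## 3. The mean drift of the pair

Fix $t\le1$ and intersect all windows with $[0,t]$. Let $h_b(s)\in[0,\tau_b]$ be the time from $s$ to the end of its $b$-window.

Let $\Phi$ be radial and smooth away from the origin. Suppose that, for some $p\in\{1,2/\beta\}$,
$$|\nabla^q\Phi|\lesssim T^pr^{-q}\qquad(1\le q\le4).$$
Fix a smooth nondecreasing function $w$ with $w=0$ on $[0,1]$ and $w=1$ on $[2,\infty)$. Put
$$L=\kappa^{-2/(1+\alpha)},\qquad X_b=w(L\lambda_bT)\nabla\Phi,\qquad\Gamma_b=D_b:\nabla X_b,\qquad G=\int_0^t\sum_bh_b(s)\,\Gamma_b(z_s)\,ds .$$
The matrix $\nabla X_b$ is symmetric, since $X_b$ is a radial field. We have $|\nabla^qT|\lesssim Tr^{-q}$, and $L\lambda_bT\le2$ wherever the cutoff varies. Hence
$$|\nabla^qX_b|\lesssim T^pr^{-1-q}\,\mathbf 1_{\{L\lambda_bT\ge1\}}\qquad(0\le q\le3).\tag{9}$$

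**Proposition 4.** We have
$$\big|\mathbb E[\Phi(z_t)-\Phi(z_0)-G]\big|\lesssim\frac1L\,\mathbb E\int_0^tT(R_s)^{p-1}ds,\qquad|G|\lesssim\kappa\int_0^tT(R_s)^{p-1}ds .$$

Note that $1/L=o(\kappa)$ as $\kappa\to0$, because $\alpha<1$.

*Proof.* By (4), $|D_b|\lesssim\lambda_b^2\,r\min(r,\ell_b)$. The bound on $|G|$ therefore follows from (9) and (8).

We turn to the first bound. For fixed $J$ and $r_0$, the separation stays in a deterministic compact subset of $(0,\infty)$. So all quantities below are bounded and Fubini's theorem applies.

**Step 1: discard the very coarse scales.** Let $f_b=X_b(z)\cdot\delta u_b$. Along the pair,
$$\Big|\frac d{ds}\Phi(z_s)-\sum_bf_b\Big|\lesssim T^p\sum_{b:\,L\lambda_bT<2}\lambda_b\lesssim\frac{T^{p-1}}L .$$
This is an admissible error.

**Step 2: integrate by parts once.** On a $b$-window $I$ starting at time $a$,
$$\int_If_b\,ds=|I|\,f_b|_{s=a}+\int_Ih_b\,\frac{df_b}{ds}\,ds .$$
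The first term has mean zero by (Ind) and Lemma 2. The chain rule gives $df_b/ds=\sum_{m\ge b}g_{bm}(x_s,\tilde x_s,s)$, where
$$g_{bm}=\nabla X_b(z):(\delta U_{bm}\otimes\delta u_m)+X_b(z)\cdot\delta F_{bm},$$
with $U_{bb}=u_{\le b}$ and $U_{bm}=u_b$ for $m>b$.

Set $\bar g_{bb}=g_{bb}-\Gamma_b(z)$, and $\bar g_{bm}=g_{bm}$ for $m>b$. It remains to bound
$$\sum_{b\le m}\int_0^th_b(s)\,\mathbb E\,\bar g_{bm}(x_s,\tilde x_s,s)\,ds.\tag{10}$$

**Step 3: decouple.** Fix $b\le m$ and $s$. Let $I$ now be the $m$-window containing $s$, and let $a$ be its starting time. By Lemma 2,
$$\mathbb E_I\,\bar g_{bm}(x,\tilde x,s)=0\quad\text{for all fixed }x\ne\tilde x.\tag{11}$$

For $\zeta\in[a,s]$, let $\varphi_\zeta$ be the flow map of $u_{<m}$ from time $\zeta$ to time $s$. Put
$$y_\zeta=\varphi_\zeta(x_\zeta),\qquad\tilde y_\zeta=\varphi_\zeta(\tilde x_\zeta).$$
These are the positions at time $s$ if the scales $\ge m$ are switched off at time $\zeta$. For $\zeta=s$ they are the true positions. For $\zeta=a$ they do not depend on the data of $I$, by (Ind). So (11) gives
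$$\mathbb E\,\bar g_{bm}(x_s,\tilde x_s,s)=\mathbb E\int_a^s\frac d{d\zeta}\,\bar g_{bm}(y_\zeta,\tilde y_\zeta,s)\,d\zeta.\tag{12}$$

To estimate the integrand, denote $d/d\zeta$ by a prime and write
$$r=R_\zeta,\qquad T=T(r),\qquad\rho=\min(r,\ell_m),\qquad\Lambda=\lambda_m+1/T.$$
Since $(\partial_\zeta+u_{<m}\cdot\nabla)\varphi_\zeta=0$, we have $y'=\nabla\varphi_\zeta(x_\zeta)\,u_{\ge m}(x_\zeta,\zeta)$, and likewise for $\tilde y$. Also $\|u_{\ge m}\|\lesssim\lambda_m\ell_m$ by (4). Thus (6) and (8) give
$$r/2\le|y-\tilde y|\le2r,\qquad|y'|+|\tilde y'|\lesssim\lambda_m\ell_m,\qquad|y'-\tilde y'|\lesssim\Lambda r.\tag{13}$$

Let $F$ be a fixed field with $\|\nabla^qF\|\le N\ell_m^{1-q}$ for $q=1,2$. Then $\delta F=F(y)-F(\tilde y)$ satisfies
$$|\delta F|\lesssim Nr,\qquad|(\delta F)'|\le\|\nabla F\|\,|y'-\tilde y'|+\|\nabla^2F\|\,|y-\tilde y|\,|\tilde y'|\lesssim\Lambda Nr .$$
If also $\|F\|\le N\ell_m$, then $r$ can be replaced by $\rho$ in both bounds, by estimating $F(y)$ and $F(\tilde y)$ separately.

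By (4), (5) and (9), the five factors of $g_{bm}$ therefore obey the following bounds, up to constants. *The $\zeta$-derivative of each factor obeys the same bound multiplied by $\Lambda$.*

| factor | $X_b$ | $\nabla X_b$ | $\delta U_{bm}$ | $\delta u_m$ | $\delta F_{bm}$ |
|---|---|---|---|---|---|
| bound | $T^p/r$ | $T^p/r^2$ | $\lambda_br$ | $\lambda_m\rho$ | $\lambda_b\lambda_m\rho$ |

The first two factors vanish unless $2L\lambda_bT\ge1$. The product rule gives
$$|g_{bm}'|\lesssim\lambda_b\lambda_m\,T^p\Lambda\,\frac\rho r\,\mathbf 1_{\{2L\lambda_bT\ge1\}}.$$
This used only (13) and bounds valid for every realization. It therefore still holds if the fields in $g_{bb}$ are resampled while the path is kept fixed. Averaging shows that it holds for $\Gamma_b$, and hence for $\bar g_{bm}$.

Next,
$$T\Lambda\,\frac\rho r=(1+\lambda_mT)\min(1,\ell_m/r)\lesssim(\lambda_mT)^{-\alpha}.\tag{14}$$
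Indeed, if $r\le\ell_m$, then $\lambda_mT\le2$. If $r>\ell_m$, then $\lambda_mT\asymp(r/\ell_m)^\beta$, and the left side is comparable to $(r/\ell_m)^{-\alpha}\le(r/\ell_m)^{-\alpha\beta}$. We conclude that
$$\tau_b\tau_m|\bar g_{bm}'|\lesssim\mathcal E_{bm}(r):=\kappa^2\,T^{p-1}(\lambda_mT)^{-\alpha}\,\mathbf 1_{\{2L\lambda_bT\ge1\}}.\tag{15}$$

**Step 4: sum.** Insert (15) in (12), integrate over $s\in I$, and sum over the $m$-windows. Since $h_b\le\tau_b$ and $|I|\le\tau_m$, the $(b,m)$ term of (10) is at most $C\,\mathbb E\int_0^t\mathcal E_{bm}(R_\zeta)\,d\zeta$ in absolute value. Two geometric series finish the proof:
$$\sum_{b\le m}\mathcal E_{bm}\lesssim\kappa^2T^{p-1}\sum_{b:\,2L\lambda_bT\ge1}(\lambda_bT)^{-\alpha}\lesssim\kappa^2L^\alpha\,T^{p-1}=\frac{T^{p-1}}L.\qquad∎$$

## 4. Proof of Theorem A

Put $H(r)=r\Phi'(r)$ and $C_1=2\lambda_{j_0}$. Call a $b$-window *good* if it has full length $\tau_b$ and every separation $r=R_s$ attained in it satisfies
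$$\tfrac13\le\lambda_bT(r)\le3C_1,\qquad H=T\ \text{ on }[r,\infty).$$

**Lemma 5.** Suppose that $H$ is nonnegative and nondecreasing, and that $R_s\le1/4$ on $[0,t]$. Then $G\ge c\kappa|\mathcal U|$, where $\mathcal U$ is the union of the good windows of all scales.

*Proof.* Let $Z(r)=D_L(r/\ell_b)\,w(L\lambda_bT)\,H(r)$. By (ND), $Z$ is nonnegative and nondecreasing. For $r\le1/4$, Lemmas 2 and 3 give
$$\frac{\Gamma_b}{\sigma^2\ell_b^{2\alpha}}=\operatorname{div}\big(D(z/\ell_b)X_b\big)=\operatorname{div}\Big(\frac{Z(r)z}{r^2}\Big)=\frac{Z'}r+(d-2)\frac Z{r^2}\ge\frac{Z'}r\ge0 .$$

On a good window the cutoff equals $1$, since $L\ge6$. With $v=r/\ell_b$, differentiating $Z=D_L(r/\ell_b)T(r)$ gives
$$\Gamma_b\ge\sigma^2\lambda_b\Big(\frac{D_L'(v)}{3v}+\beta v^{\beta-2}D_L(v)\Big).$$
The bracket is continuous and positive for $v>0$, and it tends to $D_L''(0)/3>0$ as $v\to0$. Since $v^\beta\le3C_1$, we get $\Gamma_b\ge c\lambda_b$.

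A good window therefore contributes at least $c\lambda_b\tau_b^2/2\ge c\kappa\tau_b/4$ to $G$. All other contributions are nonnegative. ∎

For $r\le1/4$, define the *matched scale* as the least $b\ge j_0$ with $\lambda_bT(r)\ge1$. It is at most $J$, because $\lambda_JT\ge1$. By minimality and $T\le2$, it satisfies
$$1\le\lambda_bT(r)\le C_1,\qquad\tau_b\le\kappa T(r).\tag{16}$$

**The lower bounds.** Take
$$\Phi(r)=r^\beta/\beta+\ell_J^\beta\log r,$$
so that $H=T$ and $p=1$. The hypothesis on $t$ ensures that $R_s\le1/4$ on $[0,t]$.

Let $\tau_*=\kappa(2r_0^\beta+C_Ht)$ and $0\le s\le t-\tau_*$. Let $b$ be the scale matched to $R_s$. By (16), $\tau_b\le\tau_*$, so the $b$-window containing $s$ has full length. During that window $\lambda_bT(R)$ changes by at most $C_H\kappa$, so the window is good. Hence $|\mathcal U|\ge t-\tau_*$.

For small $\kappa$, Lemma 5 and Proposition 4 now give
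$$\mathbb E\Phi(R_t)-\Phi(r_0)\ge c\kappa(t-\tau_*)-Ct/L\ge\tfrac c2\kappa t-C\kappa^2r_0^\beta .$$
The inequality $\log v\le v-1$, with $v=(r/r_0)^\beta$, gives
$$\beta\,[\Phi(r)-\Phi(r_0)]\le\big(1+(\ell_J/r_0)^\beta\big)(r^\beta-r_0^\beta).$$
The first factor on the right is deterministic and lies in $[1,2]$. This proves (2). Jensen's inequality $\mathbb ER_t^2\ge(\mathbb ER_t^\beta)^{2/\beta}$ then gives the lower bound in (3).

**The upper bound.** Take $\Phi=r^2$ and $p=2/\beta$, and let $V(t)=\mathbb ER_t^2+r_0^2$. Since $\ell_J\le r_0$, we have $T^{p-1}\lesssim(r^2+r_0^2)^{1-\beta/2}$. Proposition 4 and Jensen's inequality give, for all $t\le1$,
$$V(t)\le2r_0^2+C\kappa\int_0^tV(s)^{1-\beta/2}ds=:\bar V(t).$$
Hence $(\bar V^{\beta/2})'\le C\kappa$, and $V(t)\lesssim(r_0^\beta+\kappa t)^{2/\beta}$. Theorem A is proved. ∎

## 5. Supplement: anomalous dissipation

The same proposition recovers the other two principal results of [FM], their Theorems 1.4 and 1.5. We use Itô's formula, Doob's inequality and the Feynman–Kac formula. We also use the energy identity and the maximum principle for advection–diffusion equations with bounded divergence-free drift.

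For $J\le\infty$ and $\mu>0$, let $\theta$ be the energy solution of $\partial_s\theta+u^{(J)}\cdot\nabla\theta=\mu\Delta\theta$ on $\mathbb T^d$ with datum $\theta_0$. For $t_0\in(0,1]$ put
$$\mathcal D_J^\mu(\theta_0)=2\mu\int_0^{t_0}\|\nabla\theta\|_2^2\,ds=\|\theta_0\|_2^2-\|\theta(t_0)\|_2^2 .$$

**Theorem B.** Assume also that the coefficients within each window are identically distributed and symmetric. Let $\kappa$ be sufficiently small and $0<\varepsilon\le\kappa^2$. Put
$$\mu_J=\varepsilon\ell_J^{1+\alpha},\qquad c_{\rm AD}=c(\kappa t_0)^{2/\beta},\qquad a_*=(1+C/\varepsilon)^{-2}.$$
The following hold for mean-zero $\theta_0$ with $\|\theta_0\|_2=1$.

- **(a)** $\liminf_{J\to\infty}\mathbb E\mathcal D_J^{\mu_J}(\theta_0)\ge c_{\rm AD}$ and $\liminf_{\mu\to0}\mathbb E\mathcal D_\infty^\mu(\theta_0)\ge a_*c_{\rm AD}$.
- **(b)** With probability at least $c_{\rm AD}$, both $\limsup_{J}\mathcal D_J^{\mu_J}(\theta_0)$ and $\limsup_{\mu\to0}\mathcal D_\infty^\mu(\theta_0)$ are positive.
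- **(c)** Given $\gamma,A>0$, the expectations in (a) are at least half the stated bounds for all large $J$, respectively all small $\mu$, uniformly over $\|\theta_0\|_{\dot H^\gamma}\le A$.

The link between dissipation and backward dispersion is due to Drivas and Eyink [DE]. The symmetry argument in Step 3 and the comparison in Step 4 follow [FM]. The simplification is to start the pair at a random separation of order $\ell_J$. Incompressibility then keeps most of its mass away from the diagonal, and the quadratic core and exponential barriers of [FM] are not needed.

*Proof.* In Steps 1–3, $J$ is large and finite, and $\mu_J/4<\mu\le\mu_J$.

**Step 1: the backward diffusing pair.** Fix $t\le t_0$. Let
$$dx_s=-u(x_s,t-s)\,ds+\sqrt{2\mu}\,dB_s,$$
and let $\tilde x_s$ solve the same equation with a second Brownian motion $\tilde B$. Take $x_0$ uniform on the unit cube and $z_0$ uniform on the ball of radius $6\ell_J$. These two variables, the two Brownian motions and the field are independent. Choose
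$$\Phi(r)=\int_0^rw(2v/\ell_J)\,T(v)\,\frac{dv}v.$$
Then $p=1$ and $0\le\Phi\lesssim r^\beta$. The function $H$ is nondecreasing, vanishes for $r\le\ell_J/2$, and equals $T$ for $r\ge\ell_J$.

We check that Proposition 4 holds for this pair, with the windows reversed in time. Lemmas 1 and 2 are unaffected by the reversal.

For (Ind), note that $\tau_j/\tau_{j+1}\in\{1,2\}$. So a window of a finer scale is either contained in a given window $I$ or disjoint from it. By (1) and induction on the scale, the data of $I$ do not affect the field at times outside $I$. Thus (Ind) holds in both directions of time.

For a fixed field, replace the three uses of the chain rule by Itô's formula. The stochastic integrals have bounded integrands and hence mean zero. The new terms are $\mu(\Delta_x+\Delta_{\tilde x})$ applied to
$$\Phi(z),\qquad f_b,\qquad\bar g_{bm}(\varphi_\zeta(x),\varphi_\zeta(\tilde x),s).$$
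They vanish for $r<\ell_J/4$. For $r\ge\ell_J/4$, the bound $\mu\le\kappa^2\ell_J^{1+\alpha}$ gives
$$\mu/\rho^2\lesssim\kappa^2\rho^{-\beta}\lesssim\kappa^2\Lambda .$$
By (4), (5) and (9), the spatial derivatives of order $q\le2$ of each factor in the table obey the tabulated bound times $C\rho^{-q}$. By (6), this persists after composition with $\varphi_\zeta$. Consequently:

- the first new term is $O(\mu T/r^2)=O(\kappa^2)$, and $\kappa^2\le1/L$;
- the second, multiplied by $\tau_b$, is $O(\kappa\,\mathcal E_{bb})$, by (14) with $m=b$;
- the third, multiplied by $\tau_b\tau_m$, is $O(\kappa^2\mathcal E_{bm})$.

All three are absorbed by the existing errors. So Proposition 4 holds. Lemma 5 is a pathwise statement and holds as well.

**Step 2: dispersion.** Let $N_s=\sqrt{2\mu}(B_s-\tilde B_s)$. On any interval $I$, (8) gives $\operatorname{osc}_IR\le C|I|(\sup_IR)^\alpha+\operatorname{osc}_IN$. By Young's inequality,
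$$\sup_IR\le2\inf_IR+C|I|^{1/\beta}+2\operatorname{osc}_IN.\tag{17}$$

Fix $k\in\mathbb Z^d\setminus\{0\}$. For a large constant $C_2$, put
$$t_k=\min\big(t_0,(4|k|)^{-\beta}/C_2\big),\qquad\Omega=\{T(R_s)\le C_2t\text{ for all }s\le t\},$$
and let $t\in[t_k/2,t_k]$. Below, $o(1)$ refers to $J\to\infty$, uniformly in such $t$ and $\mu$. By (17) on $[0,t]$, we have $\mathbb P(\Omega)=1-o(1)$. On $\Omega$ we have $R_s\le1/(4|k|)$ for all $s\le t$.

Fix $s\in[t/3,2t/3]$. We exclude two further events.

- By the maximum principle, the density of the pair on $\mathbb T^{2d}$ never exceeds its initial maximum. That maximum is the reciprocal of the volume of a ball of radius $6\ell_J$. Hence $\mathbb P(R_s<3\ell_J)\le2^{-d}\le1/4$.
- By Doob's inequality, the probability that $\operatorname{osc}N>\kappa\ell_b$ on the $b$-window containing $s$, for some $b$, is at most $C\sum_b\mu\tau_b/(\kappa\ell_b)^2\lesssim\kappa$.

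With probability at least $1/2$, $\Omega$ holds and neither event occurs. In that case let $b$ be the scale matched to $R_s$. By (16), $\tau_b\le\kappa C_2t\le t/3$ and $\ell_b\lesssim R_s$. So the $b$-window containing $s$ has full length, and (17) shows that the separation stays in $[R_s/3,3R_s]$ on it. The window is therefore good.

Integrating over $s$ gives $\mathbb E[|\mathcal U|\mathbf 1_\Omega]\ge t/6$. Use Lemma 5 on $\Omega$, and $|G|\lesssim\kappa t$ off $\Omega$. Proposition 4 then gives $\mathbb ER_t^\beta\ge c\kappa t-o(1)$. Since $R_t$ is bounded in $L^2$, restricting to $\Omega$ costs $o(1)$. By Jensen's inequality,
$$\mathbb E[R_t^2\mathbf 1_\Omega]\ge c(\kappa t_k)^{2/\beta}-o(1).\tag{18}$$

**Step 3: dissipation.** Let $\theta$ have datum $\chi_k(x)=e^{2\pi ik\cdot x}$. By Feynman–Kac, $\theta(x_0,t)$ is the Brownian average of $\chi_k(x_t)$. The two Brownian motions are independent, so
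$$\begin{aligned}\mathbb E[1-\cos(2\pi k\cdot z_t)]&=1-\mathbb E\|\theta(t)\|_2^2+\tfrac12\mathbb E|\theta(x_0,t)-\theta(\tilde x_0,t)|^2\\&\le\mathbb E\mathcal D_J^\mu(\chi_k)+C\ell_J^2\,\mathbb E\|\nabla\theta(t)\|_2^2 .\end{aligned}\tag{19}$$
By the energy identity, the average of the last term over $t\in[t_k/2,t_k]$ is $O(\ell_J^2/(\mu t_k))=o(1)$.

The law of $u$ is invariant under $x\mapsto Ox+a$, for every signed permutation matrix $O$ and every $a\in\mathbb R^d$. Indeed, $OK^\nu O^{\mathsf T}=\pm K^{\nu'}$ for a permutation $\nu\mapsto\nu'$. By induction on the scale, the transformed field is (1) with shifts $O\xi+a$ modulo $\ell_j\mathbb Z^d$, and with a $\xi$-dependent signed permutation of the coefficients in each window. These data have the original law.

It follows that the bounded quadratic form $\mathbb E\mathcal D_J^\mu$ is diagonal in the Fourier basis, and that it takes equal values on $\chi_k$ and $\chi_{Ok}$.

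On $\Omega$ we have $|Ok\cdot z_t|\le1/4$, so $1-\cos(2\pi Ok\cdot z_t)\ge8(Ok\cdot z_t)^2$. The average of the right side over $O$ is $8|k|^2R_t^2/d$. Average (19), with $Ok$ in place of $k$, over $O$ and $t$. Using (18) and $|k|^\beta t_k\ge ct_0$, we obtain
$$\mathbb E\mathcal D_J^\mu(\chi_k)\ge c|k|^2(\kappa t_k)^{2/\beta}-o(1)\ge c_{\rm AD}-o(1).$$

Now $\mathbb E\mathcal D_J^\mu(\theta_0)=\sum_{k\ne0}|\hat\theta_0(k)|^2\,\mathbb E\mathcal D_J^\mu(\chi_k)$. Fatou's lemma gives (a) for the truncated fields. A Sobolev bound places three quarters of the Fourier mass in a fixed finite set of modes, which gives (c). Both conclusions are uniform over $\mu\in(\mu_J/4,\mu_J]$.

Since $0\le\mathcal D_J^{\mu_J}\le1$, the reverse Fatou lemma gives $\mathbb E\limsup_J\mathcal D_J^{\mu_J}\ge c_{\rm AD}$. This proves (b) for the truncated fields.

**Step 4: the limiting field.** We have $u^{(\infty)}-u^{(J)}=\operatorname{div}\Psi$, where
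$$\Psi=\sum_{j>J}\ell_j^{1+\alpha}\sum_{i,\nu}\eta_i^\nu K^\nu\psi\Big(\frac{x-P_i}{\ell_j}\Big).$$
This matrix field is skew-symmetric, and $\|\Psi\|\lesssim\ell_J^{1+\alpha}$ by the separation of the centres.

Let $\theta^J$ and $\theta^\infty$ be the solutions for the two fields, with the same datum and any common $\mu>0$. Their difference $\vartheta=\theta^J-\theta^\infty$ solves
$$(\partial_s+u^{(J)}\cdot\nabla-\mu\Delta)\vartheta=-\operatorname{div}(\Psi\nabla\theta^\infty),\qquad\vartheta(0)=0.$$
Testing with $\vartheta$ gives $\mu\|\nabla\vartheta\|_{L^2_{s,x}}\le C\ell_J^{1+\alpha}\|\nabla\theta^\infty\|_{L^2_{s,x}}$.

This shows that $\mathcal D_\infty^\mu=\lim_J\mathcal D_J^\mu$ is measurable. The same estimate, with a multiple of the identity in place of $\Psi$, shows that it is continuous in $\mu$. So the event in (b) is measurable.

For $\mu_J/4<\mu\le\mu_J$, the estimate and the triangle inequality give $\mathcal D_\infty^\mu\ge a_*\mathcal D_J^\mu$ in every realization. These ranges cover all small $\mu$, since $2^{1+\alpha}<4$. Hence (a), (b) and (c) pass to $u^{(\infty)}$. ∎

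## References

- [DE] T. D. Drivas and G. L. Eyink, *A Lagrangian fluctuation–dissipation relation for scalar turbulence. Part I*, J. Fluid Mech. 829 (2017).
- [DL] C. De Lellis, *An Obukhov–Corrsin–Yaglom law for a kinematic model of turbulence*, arXiv:2611.07076.
- [FM] C. Fefferman and S. Mayboroda, *Richardson dispersion and anomalous dissipation for the random velocity model with controlled sweeping*, arXiv:2611.07694.
- [HHJM] A. Hudde, M. Hutzenthaler, A. Jentzen and S. Mazzonetto, *On the Itô–Alekseev–Gröbner formula for stochastic differential equations*, arXiv:1812.09857.
- [HR] E. Hess-Childs and K. Rowan, *Turbulent and intermittent phenomena in a universal total anomalous dissipator*, preprint, 2025.
- [JMDSE] R. Jimenez, S. Mayboroda, C. De Lellis, D. N. Spergel and M. Engelstein, *Eddies that ride the flow: a model of turbulence with Richardson dispersion and anomalous dissipation*, arXiv:2611.07121.
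- [KP] H. Kesten and G. C. Papanicolaou, *A limit theorem for turbulent diffusion*, Comm. Math. Phys. 65 (1979), 97–128.
- [Kr] R. H. Kraichnan, *Small-scale structure of a scalar field convected by turbulence*, Phys. Fluids 11 (1968).
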